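\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\begin{frontmatter}
\title{Pre-Expansive Cellular Automata on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton (CA) is pre-expansive if every finite perturbation of
every configuration is eventually seen in a fixed finite window. Gajardo,
Nesme and Theyssier proved that no Abelian CA on $\Z^d$, $d\ge2$, has this
property.

We show that an infinite finitely generated group which is amenable, or has
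more than one end, carries a pre-expansive linear CA if and only if it is
virtually $\Z$. The alphabet may be any non-trivial finite group, Abelian or
not. The statement is false for general groups: we construct a one-ended
group on which a sum modulo $2$ of neighbors is pre-expansive. We also show
that on $\Z^d$, $d\ge2$, and on non-Abelian free groups every linear CA fails
to be $k$-expansive for some $k$, although $k$-expansive CA exist on these
groups for every $k$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The dynamics that a cellular automaton can have depends on the group of its
cells \cite{cagroups,AT}, and positive expansivity is a clear instance of
this. It is common on $\Z$, while a counting argument rules it out on lattices
of higher dimension \cite{Sher,Piv}. Gajardo, Nesme and Theyssier \cite{GNT}
proposed a weaker property which escapes that argument. A CA is
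\emph{pre-expansive} if it is positively expansive on pairs of configurations
with finitely many differences, and \emph{$k$-expansive} if it is so on pairs
with exactly $k$ differences. Beyond dimension one, they obtained the following
results:
\begin{itemize}
\item no Abelian CA on $\Z^d$ with $d\ge2$ is pre-expansive
  \cite[Theorem~7.1]{GNT};
\item some CA on $\Z^2$ is $1$- and $3$-expansive, and some CA on the free
  group is $k$-expansive for all odd $k$.
\end{itemize}
Since then, positive expansivity and expansivity of linear CA on $\Z$ have been
characterized \cite{DFM,CDM}. As far as we know, the two results above have not
been improved, and no pre-expansive CA was known on any group that is not
virtually cyclic.

Our first result extends the impossibility theorem to a much larger class of
lattices and to non-Abelian alphabets. On $\Z^d$ it also strengthens the
conclusion: it excludes a linear CA that is $k$-expansive for every $k$, a
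possibility left open in \cite{GNT}.

\begin{theo}\label{thm:main}
Let $\G$ be an infinite finitely generated group.
\begin{enumerate}
\item If $\G$ is amenable or has more than one end, then there is a
  pre-expansive linear CA on $\G$ if and only if $\G$ is virtually $\Z$.
\item If $\G$ is virtually $\Z^d$ with $d\ge2$, or has infinitely many ends,
  then every linear CA on $\G$ fails to be $k$-expansive for some $k$.
\end{enumerate}
\end{theo}

It is natural to guess that the first item holds for all groups. We disprove
this, and thereby show that pre-expansivity is not a one-dimensional
phenomenon.

\begin{theo}\label{thm:exist}
There is a one-ended non-amenable group $\G$, with a finite generating set $S$,
on which the CA $F(c)(g)=\sum_{s\in S}c(gs^{-1})\bmod 2$ is pre-expansive.
\end{theo}

It is asked in \cite{GNT} whether $2$-expansive CA exist on $\Z^2$ and on the
free group. They do, and so do $k$-expansive CA for every $k$. Recall that a
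\emph{rational cross-section} of a group is a regular language containing
exactly one word for each element (see \cite{Bod}). Reduced words in a free
group are an example.

\begin{theo}\label{thm:kexp}
Let $k\ge1$. Every infinite group with a rational cross-section carries a CA
which is $k'$-expansive for all $k'\le k$. On $\Z^d$ this CA can be chosen
Abelian.
\end{theo}

We do not settle the question of \cite{GNT} whether some non-linear CA on
$\Z^d$, $d\ge2$, is pre-expansive.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:lin} reduces
linear CA to matrices over a group algebra. Theorem~\ref{thm:main} is then
proved by three different arguments: for $\Z^d$ in Section~\ref{sec:zd}, for
the other amenable groups in Section~\ref{sec:amen}, and for groups with
infinitely many ends in Section~\ref{sec:ends}. Sections~\ref{sec:exist}
and~\ref{sec:kexp} contain the constructions for Theorems~\ref{thm:exist}
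and~\ref{thm:kexp}.

\section{Setting and Definitions}\label{sec:def}

Throughout, $\G$ is an infinite finitely generated group, written
multiplicatively, and $Q$ is a finite set with at least two elements. A CA is a
map $F:Q^\G\to Q^\G$ of the form $F(c)(g)=f\bigl((c(gs^{-1}))_{s\in S}\bigr)$
with $S\subset\G$ finite. It commutes with the shifts
$(\gamma c)(g)=c(\gamma^{-1}g)$. A \emph{window} is a finite set $W\subset\G$,
and the \emph{trace} of $c$ on $W$ is the sequence $(F^t(c)|_W)_{t\in\N}$.

\begin{defi}[\cite{GNT}]
$F$ is \emph{pre-expansive} if there is a window on which any two distinct
configurations with finitely many differences have distinct traces. For
$k\ge1$, $F$ is \emph{$k$-expansive} if there is a window on which any two
configurations with exactly $k$ differences have distinct traces.
\end{defi}

A pre-expansive CA is $k$-expansive for all $k$. In the second notion the window
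may depend on $k$.

\begin{defi}
$F$ is \emph{linear} if $Q$ is a group and $F$ is an endomorphism of $Q^\G$. It
is \emph{Abelian} if moreover $Q$ is Abelian.
\end{defi}

For a linear CA, the \emph{support} of a configuration is the set of cells not
in the neutral state, and a configuration is \emph{finite} if its support is. A
linear CA is pre-expansive with window $W$ if and only if no non-trivial finite
configuration has a trivial trace on $W$. The same holds for $k$-expansivity,
with supports of size $k$.

We use the following classical facts.
\begin{itemize}
\item A group is not covered by finitely many cosets of subgroups of infinite
  index (Neumann's lemma \cite{Neu}).
\item If $\G$ is amenable, then for every $\varepsilon>0$ and finite
  $S\subset\G$ there is a finite $A\ne\emptyset$ with
  $|sA\,\triangle\,A|\le\varepsilon|A|$ for all $s\in S$ (F\o lner's condition,
  see \cite{cagroups}).
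\item $\G$ has one, two or infinitely many ends, and it has two exactly when it
  is virtually $\Z$. If it has infinitely many, then removing a large ball from
  any Cayley graph of $\G$ leaves at least three infinite components
  (Freudenthal and Hopf, see \cite{Meier}).
\item A regular language with a bounded number of words of each length is a
  finite union of languages of the form $uv^*w$ \cite{Sha,PS}.
\end{itemize}

\section{Linear CA: Reduction to Matrices}\label{sec:lin}

For a linear CA $F$ and a finite configuration $h$, let $E(h)$ be the union of
the supports of the $F^t(h)$, $t\in\N$.

\begin{lemm}\label{lem:spread}
If $F$ is linear and pre-expansive with window $W$, then $\G=E(h)W^{-1}$ for
every non-trivial finite $h$. If $F$ is $1$-expansive with window $W$, the same
holds for $h$ supported on one cell.
\end{lemm}
\begin{proof}
For every $\gamma$ the set $E(\gamma^{-1}h)=\gamma^{-1}E(h)$ meets $W$.
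\end{proof}

The local rule of a linear CA is a homomorphism $Q^S\to Q$. Therefore
\[F(c)(g)=\prod_{s\in S}\varphi_s\bigl(c(gs^{-1})\bigr),\]
where the $\varphi_s$ are endomorphisms of $Q$ whose images commute pairwise. In
particular $F$ restricts to $N^\G$ whenever $N$ is a fully invariant subgroup
of $Q$. Both observations are standard for CA on $\Z$ (see \cite{CDM} and the
references there).

\begin{lemm}\label{lem:perfect}
If $Q$ is perfect and some linear CA on $Q^\G$ is $1$-expansive, then $\G$ is
virtually $\Z$.
\end{lemm}
\begin{proof}
For a word $u=s_1\cdots s_t$ put
$\varphi_u=\varphi_{s_t}\circ\cdots\circ\varphi_{s_1}$, so that
$F^t(c)(g)=\prod_{u\in S^t}\varphi_u(c(gu^{-1}))$. The language $\mathcal L$ of
words $u$ with $\varphi_u$ non-trivial is regular, since $Q$ has finitely many
endomorphisms.

If $u\neq u'$ have the same length, then the images of $\varphi_u$ and
$\varphi_{u'}$ commute, as one sees from the last position where the words
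differ. These images are perfect. Among pairwise commuting non-trivial perfect
subgroups, none lies in the product of the others, for it would then be Abelian.
So $\mathcal L$ has at most $\log_2|Q|$ words of each length, and is a finite
union of languages $uv^*w$.

If $h$ is supported on the cell $1$, then $E(h)$ lies in the image of
$\mathcal L$ in $\G$. By Lemma~\ref{lem:spread}, $\G$ is a finite union of cosets
of cyclic subgroups, and Neumann's lemma applies.
\end{proof}

\begin{prop}\label{prop:reduce}
Suppose that $\G$ is not virtually $\Z$ and that $F$ is linear and
$1$-expansive. Then $F$ restricts to $N^\G$ for some non-trivial elementary
Abelian subgroup $N$ of $Q$.
\end{prop}
\begin{proof}
The derived series of $Q$ consists of fully invariant subgroups and stabilizes
at a perfect one, which is trivial by Lemma~\ref{lem:perfect}. Its last
non-trivial term is thus Abelian. Take for $N$ the elements of order dividing
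$p$ in this term, where $p$ is a prime dividing its order.
\end{proof}

Pre-expansivity and $k$-expansivity pass to restrictions. Hence, in
Sections~\ref{sec:zd} to~\ref{sec:ends}, we may assume that $Q=K^n$, where $K$ is
the field with $p$ elements. A finite configuration is then a row vector $h$ over
the group algebra $K[\G]$, and
\[F(h)=hP,\qquad P=\sum_{s\in S}P_s\,s\in M_n(K[\G]),\quad P_s\in M_n(K).\]
We enlarge $S$ so that it is symmetric, contains $1$ and generates $\G$.

\section{Linear CA on $\Z^d$, with $d\ge2$}\label{sec:zd}

The second step of the next proof adapts the amplification lemma of \cite{GNT},
which concerns a special class of Abelian CA. Applying it to a determinant
removes that restriction.

\begin{prop}\label{prop:zd}
If $\G$ is virtually $\Z^d$ with $d\ge2$, then every linear CA on $\G$ fails to
be $k$-expansive for some $k$.
\end{prop}
\begin{proof}
The finite configurations form a free left module of finite rank $N$ over
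$K[\Z^d]=K[x_1^{\pm1},\dots,x_d^{\pm1}]$, with a basis of configurations
supported on one cell. Let $e$ be a basis element and let $M$ be the matrix of
$F$. Put $\chi=\det(1-zM)$, and let $J$ be the adjugate of $1-zM$. For
$f\in K[\Z^d]$ we have
\[\sum_{t\ge0}z^tF^t(fe)=\frac f\chi\,eJ\]
as power series in $z$. Choose an integer $r$ such that all $x$-exponents in
$\chi$ and $J$ lie in $B=[-r,r]^d$.

We first find $f\ne0$ such that $f/\chi$ has no $x$-exponent in $B$. Let $q$ be
a power of $p$. We have $f/\chi=f\chi^{q-1}\cdot\chi^{-q}$, and the $x$-exponents
of $\chi^{-q}$ lie in $q\Z^d$. So it suffices that $f\chi^{q-1}$ has no
$x$-exponent in $B+q\Z^d$. Take $f$ supported in $[0,q-1]^d$, which gives $q^d$
unknowns. In $f\chi^{q-1}$ the degree in $z$ is less than $Nq$, and each
coordinate of an $x$-exponent ranges over at most $q(2r+1)$ consecutive
integers. There are therefore at most $Nq(2r+1)^{2d}$ linear conditions. Since
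$d\ge2$, a non-zero solution $f$ exists for large $q$.

Let $k$ be the number of terms of $f$. For any power $q'$ of $p$, the
configuration $f^{q'}e$ has a support of size $k$, and its orbit is given by
\[(f/\chi)^{q'}\cdot\chi^{q'-1}eJ.\]
Every $x$-exponent here has sup norm at least $q'(r+1)-q'r=q'$. Hence the trace
on any given window is trivial once $q'$ is large.
\end{proof}

\begin{rem}
One cannot replace ``some $k$'' by ``all large $k$''. Take
$P=\prod_j(x_j+x_j^{-1})$ modulo $2$. Then $P^{2^m-1}$ is the sum of all
monomials whose exponents are odd and smaller than $2^m$ in absolute value. The
window $\{0,1\}^d$ thus eventually shows the parity of the support of a finite
configuration in each coset of $2\Z^d$. So this CA is $k$-expansive for all odd
$k$.
\end{rem}

\section{Linear CA on Amenable Groups}\label{sec:amen}

Determinants and the Frobenius map are not available over a general group. We
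only use that the powers of $P$ commute with $P$. When $\G$ is far from Abelian,
this determines them inside a suitable F\o lner set from their values near its
boundary. A count of equations and unknowns, of the kind familiar for amenable
group algebras (see \cite{Bar}), then finishes the proof.

Let $\Delta$ be the normal subgroup of elements of $\G$ with a finite conjugacy
class.

\begin{lemm}\label{lem:commute}
Suppose that $\Delta$ has infinite index and that $F$ is pre-expansive. For
every finite $A\subset\G$ there is $x\in\G$ such that no non-zero
$X\in M_n(K[\G])$ supported in $AxA^{-1}$ commutes with $P$.
\end{lemm}
\begin{proof}
Put $B=SA$. Let $a,a',b,b'\in B$ with $a\Delta\ne a'\Delta$. The equation
$axb^{-1}=a'xb'^{-1}$ means $x^{-1}(a'^{-1}a)x=b'^{-1}b$. Its solutions, if any,
form a coset of the centralizer of $a'^{-1}a$, which has infinite index. By
Neumann's lemma some $x$ solves none of these equations. Each element
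$axb^{-1}$ of $BxB^{-1}$ then has a well-defined \emph{class} $a\Delta$.

Suppose that $X\ne0$ is supported in $AxA^{-1}$ and that $XP=PX$. For
$\alpha\in\G/\Delta$ let $X_\alpha$ be the part of $X$ carried by elements of
class $\alpha$. Multiplying an element of $AxA^{-1}$ by $s\in S$ on the right
preserves its class, and doing so on the left multiplies its class by $s$.
Comparing the parts of class $\alpha$ in $XP=PX$ gives
$X_\alpha P=\sum_sP_s\,s\,X_{s^{-1}\alpha}$. By induction,
\[X_\alpha P^t=\sum_{g\in\G}(P^t)_g\;g\,X_{g^{-1}\alpha}\]
for all $t$ and $\alpha$. Every term on the right is supported in
$\alpha xA^{-1}$. If $h$ is a non-zero row of some $X_\alpha$, then $E(h)$
therefore lies in finitely many cosets of $\Delta$. This contradicts
Lemma~\ref{lem:spread}.
\end{proof}

For $T\subset\G$ write $T^\circ=\{y: SyS\subset T\}$. Thus
$T^{\circ\circ}=\{y:S^2yS^2\subset T\}$.

\begin{lemm}\label{lem:folner}
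Let $\G$ be amenable and $\varepsilon>0$. There is a finite set $A$ such that,
for every $x$, the set $AxA^{-1}$ contains a non-empty set $T$ with
$|T\setminus T^{\circ\circ}|\le\varepsilon|T|$.
\end{lemm}
\begin{proof}
Let $\delta=\varepsilon/(2|S|^4)$, and choose $A$ with
$|sA\,\triangle\,A|\le\delta|A|$ for $s\in S^2$. Let $w(y)$ be the number of
pairs $(a,b)\in A\times A$ with $axb^{-1}=y$. Then
$\sum_y|w(sys')-w(y)|\le2\delta|A|^2$ for $s,s'\in S^2$. The level sets
$T_m=\{w\ge m\}$, $m\ge1$, satisfy $\sum_m|T_m|=|A|^2$ and
\[\sum_m|T_m\setminus T_m^{\circ\circ}|
\le\sum_{s,s'\in S^2}\sum_y|w(sys')-w(y)|\le\varepsilon|A|^2.\]
So one of the non-empty level sets is suitable.
\end{proof}

\begin{prop}\label{prop:amen}
If $\G$ is amenable and not virtually $\Z$, then no linear CA on $\G$ is
pre-expansive.
\end{prop}
\begin{proof}
If $\Delta$ has finite index, it is finitely generated. The centralizers of its
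generators have finite index, and hence so does its center. In this case $\G$ is
virtually Abelian and Proposition~\ref{prop:zd} applies.

Assume now that $\Delta$ has infinite index and that $F$ is pre-expansive with
window $W$. We may suppose $W\subset S$. Given $\varepsilon>0$, take $A$ from
Lemma~\ref{lem:folner}, then $x$ from Lemma~\ref{lem:commute}, and then
$T\subset AxA^{-1}$ from Lemma~\ref{lem:folner}.

Let $Y$ be a polynomial in $P$ over $K$ that vanishes on
$T\setminus T^{\circ\circ}$, and let $X$ be its restriction to $T$. As $X$ is
supported in $T^{\circ\circ}$, the element $XP-PX$ is supported in $T^\circ$.
There it agrees with $YP-PY=0$. So $X$ commutes with $P$, and $X=0$. It follows
that the restrictions of the $P^t$ to $T$ span a space of dimension at most
$n^2|T\setminus T^{\circ\circ}|\le\varepsilon n^2|T|$.

Consider the configurations $h$ supported in $(T^{\circ\circ})^{-1}$. They form a
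space of dimension at least $(1-\varepsilon)n|T|$. For $w\in W$, the state
\[F^t(h)(w)=\sum_{y\in T^{\circ\circ}}h(y^{-1})\,(P^t)_{yw}\]
depends on $P^t$ only through its restriction to $T$, and linearly so. The
vanishing of the whole trace of $h$ thus amounts to at most
$\varepsilon n^3|W||T|$ linear conditions. For small $\varepsilon$ they have a
non-zero solution, a contradiction.
\end{proof}

\section{Linear CA on Groups with Infinitely Many Ends}\label{sec:ends}

Here we cut walks at their first visits to separating sets, as is classical for
random walks on trees \cite{Woe}.

\begin{prop}\label{prop:ends}
If $\G$ has infinitely many ends, then every linear CA on $\G$ fails to be
$k$-expansive for some $k$.
\end{prop}
\begin{proof}
In the Cayley graph for $S$, choose a ball $C$ around $1$ whose complement has
three distinct infinite components $U_1,U_2,U_3$. Every ball has a translate
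inside each $U_i$. Choose $\gamma_i$ with $\gamma_iC\subset U_i$. The set
$\gamma_i^{-1}C$ is connected and disjoint from $C$, so it meets at most one
$U_j$. Call a word $i_1\cdots i_m$ over $\{1,2,3\}$ \emph{admissible} if $i_1=1$
and $\gamma_{i_l}^{-1}C\cap U_{i_{l+1}}=\emptyset$ for $1\le l<m$. There are at
least $2^{m-1}$ admissible words of length $m$.

For such a word put $g_l=\gamma_{i_1}\cdots\gamma_{i_l}$, $C_l=g_lC$ and
$V_l=g_lU_{i_{l+1}}$. Then $V_l$ is the component of $\G\setminus C_l$ containing
$C_{l+1}$. For $1\le l<m$, the connected set $C_l\cup V_l$ avoids $C_{l-1}$ and
meets $V_{l-1}$, so it lies in $V_{l-1}$. This nesting has two consequences.
First, distinct admissible words of length $m$ give distinct elements
$g_m\in U_1$. Second, a walk starting in $C_{l+1}$ cannot reach $C$ before
visiting $C_l$.

Give a walk with steps $s_1,\dots,s_t$ the weight $z^tP_{s_1}\cdots P_{s_t}$.
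Define block matrices $\Phi_i$ and $\Gamma$ over $K[[z]]$, indexed by
$C\times C$, as follows. The block $(a,b)$ of $\Phi_i$ is the total weight of the
walks from $\gamma_ia$ to $b$ that meet $C$ only at their last vertex. The block
$(a,b)$ of $\Gamma$ is the total weight of all walks from $a$ to $b$. Cutting at
the successive first visits to $C_{m-1},\dots,C_0$ shows that the walks from
$g_ma$ to $b$ have as total weight the block $(a,b)$ of
\[\Phi_{i_m}\cdots\Phi_{i_1}\Gamma.\]

The entries of $\Phi_{i_m}\cdots\Phi_{i_1}$ are homogeneous polynomials of degree
$m$ in the finitely many entries of the $\Phi_i$, which commute. These products
therefore span a $K$-space whose dimension is bounded by a polynomial in $m$. For
large $m$, the products given by admissible words satisfy a non-trivial linear
relation. Fix a non-zero $e\in K^n$. Let $h$ have, at each cell $g_m$, the state
$e$ multiplied by the corresponding coefficient of the relation, and $0$
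elsewhere.

Then $h\ne0$ is supported in $U_1$ and has a trivial trace on $C$. By induction,
every $F^t(h)$ is supported in $U_1$. Any window has a translate in $U_2$, so some
shift of $h$ has a trivial trace on it. Thus $F$ is not $k$-expansive, where $k$
is the size of the support of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The negative statements are Propositions~\ref{prop:zd}, \ref{prop:amen}
and~\ref{prop:ends}. Suppose that $\langle\tau\rangle$ has finite index in $\G$.
The CA $F(c)(g)=c(g\tau)+c(g\tau^{-1})\bmod2$ acts separately on the finitely many
cosets $g\langle\tau\rangle$. On each of them, the traces of two adjacent cells
determine those of all cells. So $F$ is even positively expansive.
\end{proof}

\section{A Pre-Expansive CA on a One-Ended Group}\label{sec:exist}

For the CA of Theorem~\ref{thm:exist}, the state of a cell at time $t$ is the
parity of the number of walks of length $t$ that reach it from the initial
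support. We treat the finite configurations one at a time. For each of them we
find a long relator which creates exactly one new walk, of a certain length, into
the window. Relators are added at rapidly increasing scales, in the spirit of
lacunary constructions \cite{OOS}. To keep track of their consequences we describe
group elements by flows, as in the geometric form of the Magnus embedding
\cite{DLS}.

\subsection{Flows and relators}

Let $\F$ be the free group on $\la,\lb,\lc$, seen as the vertex set of its Cayley
tree. We call $\lc$ and $\lc^{-1}$ \emph{markers}. Let $\Pi=\F\times\F$, with the
sum of the two tree distances, and write $|\cdot|$ for the distance to the
identity. Let $S$ be an alphabet of $12$ symbols with a bijection $\pi$ onto the
elements of $\Pi$ of length $1$. Draw a directed edge from $p$ to $p\pi(s)$ for
all $p\in\Pi$ and $s\in S$. Neighbors are thus joined by two distinct, opposite
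edges.

A word $x$ over $S\cup S^{-1}$ describes a path from the origin to a point
$\pi(x)$, in which a formal inverse runs backwards along an edge. The word is
\emph{positive} if it uses only letters of $S$, and \emph{closed} if $\pi(x)$ is
the origin. Its \emph{flow} $[x]$ is the sum modulo $2$ of the edges that it uses.
The vertices of a flow are the endpoints of its edges. If $I$ is a $\Pi$-invariant
space spanned by flows of closed paths, then the closed words with flow in $I$
form a normal subgroup of the free group on $S$. We write $\G(I)$ for the
quotient. It maps onto $\Pi$.

Let $x$ be a word of length at most $n$ with $\pi(x)=(q_1,q_2)$, where both
reduced words $q_j$ begin with a marker. Let $L\ge2n$. For $j=1,2$ choose
$\beta_j\in\{\lb,\lb^{-1}\}$ with $q_j\beta_j$ reduced, and put
\[v_j^-=\lb^{-1}\la^{-L},\qquad v_j^+=q_j\beta_j\la^{-L-1}.\]
Read \emph{forwards}, that is from $v_j^-$ to $v_j^+$, the segment
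$[v_j^-,v_j^+]$ spells $\la^L\,\lb\,q_j\,\beta_j\,\la^{-L-1}$. Its length is
$H_j=2L+3+|q_j|$. Its midpoint and all its markers lie in $[1,q_j]$. Let $y$ be
the positive word that follows the six geodesic sides
\[
\begin{aligned}
(q_1,q_2)&\to(v_1^+,q_2)\to(v_1^+,v_2^+)\to(v_1^-,v_2^+)\\
&\to(v_1^-,v_2^-)\to(1,v_2^-)\to(1,1).
\end{aligned}
\]
Its length is
\begin{equation}\label{eq:t}
t=2H_1+2H_2-|q_1|-|q_2|.
\end{equation}

\begin{defi}
The closed word $xy$ is a \emph{relator of scale $L$}. The vertices $v_j^\pm$ are
its \emph{tips} in coordinate $j$. The second to fifth sides are its \emph{outer
sides}. A \emph{loop} is a translate of the path of a relator by an element
of $\Pi$.
\end{defi}

Over each of the four tips, the edges of a relator are those of one outer side,
which has length greater than $L$. We only consider families of relators whose
scales differ pairwise by at least $2$.

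Fix a coordinate $j$ and a point $o$ of the tree, either a vertex or the middle of
an edge. The \emph{height} of $p\in\Pi$ is the distance from $o$ to $p_j$. The
height of a loop or of a flow is the largest height of its vertices. In coordinate
$j$, the tips of a loop are at distance $H_j/2$ from their midpoint $m$, and the
rest of the loop is closer to $m$, because $2n<H_j/2$. So the loop has height
\begin{equation}\label{eq:height}
d(o,m)+H_j/2,
\end{equation}
and this is attained exactly over the tips $v$ with $m\in[v,o]$.

\begin{lemm}\label{lem:top}
Let $R$ be a non-empty finite set of loops, and let $\omega$ be the sum of their
flows. Let $v$ be the $j$-th coordinate of a highest vertex of these loops. Let
$R_v$ be the set of loops of $R$ passing over $v$, and let $\omega_v$ be the part
of $\omega$ inside the fiber $\{p:p_j=v\}$.
\begin{enumerate}
\item The loops of $R_v$ are translates of a single relator, say of scale $L$ and
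  length $\ell$, and $\omega_v$ is the sum of their outer sides over $v$.
\item $\omega_v$ has two vertices at distance greater than $L$. In particular
  $\omega\neq0$, and no loop of $R$ is higher than $\omega$.
\item If $\omega_v$ lies within distance $\varrho$ of the origin, then the loops
  of $R_v$ lie within distance $\varrho+2\ell$ of the origin.
\end{enumerate}
\end{lemm}
\begin{proof}
For each loop of $R_v$, the vertex $v$ is a tip, and $[v,o]$ contains the
midpoint. Since $H_j/2\ge L+2$, the word read from $v$ to $o$ begins with exactly
$L$ or exactly $L+1$ letters $\la$, according to the sign of the tip. This word
therefore determines the relator, the sign, and the $j$-th coordinate of the
translation. The first item follows.

Identify the fiber with $\F$. The outer sides in question are the directed
geodesics from $z$ to $zg$, where $g$ is fixed, $L<|g|\le\ell$, and $z$ ranges
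over a finite set. Split this set into maximal runs $z,zg,\dots,zg^{b-1}$. For
each run, $z$ and $zg^b$ have odd degree in $\omega_v$, so they are vertices of
$\omega_v$. Their distance is $|g^b|\ge|g|>L$. This proves the second item.

Finally, each point of the run is within $|g|$ of the geodesic $[z,zg^b]$, as one
sees by writing $g$ as a conjugate of a cyclically reduced word. A ball of $\Pi$
meets the fiber in a convex set, and each loop has diameter at most $\ell$. This
gives the third item.
\end{proof}

\subsection{Creating exactly one walk}

Let $\mathcal W$ be the set of the four words $s_1s_2\in S^2$ in which $\pi(s_j)$
is a marker of the $j$-th factor.

\begin{lemm}\label{lem:one}
Let $I$ be spanned by the flows of the loops of finitely many relators. Let
$\Sigma$ be a non-empty finite set of words that are pairwise distinct in
$\G(I)$. There are $w\in\mathcal W$ and $x\in w\Sigma$ with the following
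property. For every large enough $L$, let $xy$ be the relator of scale $L$, let
$t$ be the length of $y$, and let $I'$ be obtained from $I$ by adding the loops of
$xy$. Then $(x,y)$ is the only pair $(x',u)\in w\Sigma\times S^t$ such that $x'u$
is trivial in $\G(I')$ but not in $\G(I)$.
\end{lemm}
\begin{proof}
\emph{Choice of $x$.} Take $g\in\Sigma$ with $|\pi(g)|$ maximal, and then
$w\in\mathcal W$ with $|\pi(wg)|=|\pi(g)|+2$. This number $D$ is the maximum of
$|\pi(x')|$ for $x'\in w\Sigma$. Whenever it is attained, both coordinates of
$\pi(x')$ begin with a marker. Among the words attaining it, keep those for which
$\pi(x')$ has the fewest markers in total. Among these, choose $x$ with
$\pi(x)=(q_1,q_2)$ and $|q_2|$ minimal.

Let $n$ bound the lengths of the words of $w\Sigma$, and let $\ell$ bound the
lengths of the given relators. Take $L\ge2n(1+2\ell)$, exceeding their scales by
at least $2$. Call the loops of $xy$ \emph{new} and the others \emph{old}. By
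Lemma~\ref{lem:top}(2) the flows of loops are linearly independent, so the pair
$(x,y)$ has the stated property.

Let $(x',u)$ be any pair with that property, and write $\pi(x')=(q'_1,q'_2)$. The
word $x'u$ is closed, and $[x'u]$ is the sum of the flows of a set $R$ of loops
containing a new one. Let $T_j$ be the subtree visited by the $j$-th coordinate
along the part $u$ of this closed path. It contains $1$ and $q'_j$.

\medskip\noindent\emph{Claim. $T_j$ has diameter at least $H_j$. In case of
equality, it contains both tips in coordinate $j$ of every new loop of $R$.}

Let $2r$ be the diameter of $T_j$, and measure heights from its center. All
heights are in $r+\Z$. The part $u$ has height $r$. The part $x'$ lies within
distance $n$ of the origin, so it has height at most $r+n$. For $0\le i\le n$, let
$R^i$ be the set of loops of $R$ of height at most $r+n-i$, and let $\omega^i$ be
the sum of their flows. Let $B_i$ be the ball of radius $n+2\ell i$ around the
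origin. It has diameter at most $L$.

We show by induction that the loops of $R\setminus R^i$ are old and lie in $B_i$.
This implies that every edge of $\omega^i$ either is an edge of $u$ or lies in
$B_i$. For $i=0$ we have $R^0=R$ by Lemma~\ref{lem:top}(2). Let $i<n$, and suppose
that a loop of $R^i$ reaches the height $r+n-i$ over $v$. This height exceeds $r$,
so $\omega^i_v$ lies in $B_i$. Apply Lemma~\ref{lem:top} to $R^i$. By item 2 the
loop is not new, and by item 3 it lies in $B_{i+1}$. This completes the induction.

Hence all new loops of $R$ have height at most $r$, and $2r\ge H_j$ by
\eqref{eq:height}. In case of equality, each tip $v$ of such a loop is at the
greatest height reached by $R^n$. By Lemma~\ref{lem:top}(2), $\omega^n_v$ is not
contained in $B_n$. So it contains an edge of $u$, and $v\in T_j$. The claim is
proved.

\medskip\noindent\emph{The walk $u$ has no spare step.} In coordinate $j$, the
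geodesic from $1$ to $q'_j$ followed by $u$ is a closed walk covering $T_j$. Its
length is at least twice the number of edges of $T_j$, hence at least $2H_j$. Thus
\[t\ge2H_1+2H_2-|q'_1|-|q'_2|\ge2H_1+2H_2-D,\]
and by \eqref{eq:t} equality holds throughout. It follows that $|\pi(x')|=D$, that
$T_j$ is a segment of length $H_j$, and that the closed walk crosses each edge of
$T_j$ exactly once in each direction.

By the claim, the endpoints of $T_j$ are the tips of each new loop of $R$. The two
tips are told apart by their runs of $\la$. So $R$ contains exactly one new loop.
Translate everything so that this loop is the path of $xy$, and let $p=(p_1,p_2)$
be the new starting point of $x'u$. Now $T_j=[v_j^-,v_j^+]$.

As $q'_j$ begins with a marker and is read along $T_j$ from $p_j$, we have
$p_j\in[1,q_j]$. Seen from the midpoint of $T_j$, the part $x'$ then has height at
most $2n<H_j/2$. By Lemma~\ref{lem:top}(2), no loop of $R$ is higher than $H_j/2$.
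By Lemma~\ref{lem:top}(1), only the new loop passes over $v_j^\pm$. Therefore $u$
uses all the directed edges of the four outer sides of $y$.

\medskip\noindent\emph{Identification of the pair.} The outer sides already cross
every edge of $T_1$ and $T_2$ backwards, and every edge of $[q_2,v_2^+]$ forwards.
So $q'_j$ is read forwards from $p_j$, and the reading of $q'_2$ does not go
beyond $q_2$. In particular $q'_j$ has at most as many markers as $q_j$, and
strictly fewer if $p_j\ne1$. By the choice of $x$, we get $p=(1,1)$, and the
numbers of markers agree. Then $q'_2$ is a prefix of $q_2$, so $q'_2=q_2$ by
minimality. Consequently $|q'_1|=|q_1|$ and $q'_1=q_1$.

The paths $u$ and $y$ now have the same projection on each coordinate. These
projections visit each tip once, so the outer sides leave only one way to
interleave them. Thus $u=y$. Finally $[x'x^{-1}]=[x'u]+[xy]$ is a sum of flows of
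old loops. So $x'$ and $x$ are equal in $\G(I)$, which forces $x'=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Start with $I=0$ and go through an enumeration of all non-empty finite sets
$\Sigma$ of words. If the words of $\Sigma$ are not pairwise distinct in the
current group $\G(I)$, do nothing. Otherwise apply Lemma~\ref{lem:one}, and call
the words $x'u$ with $(x',u)\in w\Sigma\times S^t$ the \emph{tests} of this stage.
Choose $L$ larger than the lengths of the tests of all earlier stages. The number
of pairs $(x',u)$ giving a trivial test is larger by exactly one in $\G(I')$ than
in $\G(I)$. Continue with whichever of $I$ and $I'$ makes this number odd.

Let $I_\infty$ be the union of these spaces and $\G=\G(I_\infty)$. Seen from
$o=1$, a loop of scale $L$ has height greater than $L$. By Lemma~\ref{lem:top}(2),
it does not occur in the decomposition of the flow of a word of length at most
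$L$. So a test is trivial in $\G$ if and only if it was trivial at the end of its
own stage.

Let $h\neq0$ be a finite configuration on $\G$, and let $\Sigma$ consist of one
word for each cell of its support. These words are pairwise distinct at every
stage. With $w$ and $t$ taken from the stage of $\Sigma$,
\[F^t(h)(w^{-1})\equiv
\bigl|\{(g,u)\in\Sigma\times S^t: wgu=1\text{ in }\G\}\bigr|\equiv1\pmod2.\]
Hence $F$ is pre-expansive, with the window $\mathcal W^{-1}$ of four cells. The
group $\G$ maps onto $\F\times\F$, so it is not amenable. It has one end by
Theorem~\ref{thm:main}.
\end{proof}

\section{$k$-Expansive CA for Every $k$}\label{sec:kexp}

Both constructions of this section start from a CA $F_0$ with a \emph{source}
layer and some memory, which reports sparse differences in the source layer to
every cell. To deal with differences in the memory, we conjugate $F_0$ by a
reversible CA $V$ that adds the memory to the source layer at several distant
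cells. A related copying device gives the non-surjective $k$-expansive CA of
\cite{GNT}. We use that two distinct translates of the set of powers of $2$ in
$\Z$ share at most one element. Theorem~\ref{thm:kexp} is the conjunction of the
next two propositions.

\begin{prop}
If $\G$ has a rational cross-section and $k\ge1$, then some CA on $\G$ is
$k'$-expansive for all $k'\le k$, with the window $\{1\}$.
\end{prop}
\begin{proof}
Put $m=k(4k+1)$. Take a complete deterministic automaton for the cross-section,
over an alphabet $S$, and let $w_g$ be the accepted word for $g$. Number the
letters by $\nu(s)\in\{1,\dots,|S|\}$. Extend $\nu$ to words by
$\nu(sw)=\nu(s)+|S|\nu(w)$, with value $0$ on the empty word. This map is
injective.

Given $\phi:\G\to[0,1]$, consider the following real system, indexed by the states
$\alpha$ of the automaton, by $0\le j<m$ and by $g\in\G$:
\begin{equation}\label{eq:rate}
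D\,r_{\alpha,j}(g)=\delta_{\alpha,j}\,\phi(g)+
\sum_{s\in S}\sum_{l\le j}\binom jl\nu(s)^{j-l}|S|^l\,r_{\alpha s,l}(gs).
\end{equation}
Here $\delta_{\alpha,j}=1$ if $\alpha$ is accepting and $j=0$, and
$\delta_{\alpha,j}=0$ otherwise. The integer $D$ is chosen larger than the sum of
the coefficients of each right-hand side. The system is then a fixed point equation
for a contraction in the sup norm, so it has a unique bounded solution. Iterating
it gives, for the initial state $\alpha_0$,
\begin{equation}\label{eq:moments}
r_{\alpha_0,j}(1)=\sum_{g\in\G}D^{-|w_g|-1}\,\nu(w_g)^j\,\phi(g).
\end{equation}

We realize these numbers as frequencies by means of counters, much as rotor walks
simulate Markov chains \cite{HP}. Let $Y$ be the set of states consisting of one
counter in $\{0,\dots,D-1\}$ and one output bit for each $(\alpha,j)$. Identify $Y$
with $\{0,\dots,M-1\}$, where $M=|Y|$. A state of $F_0$ is a triple
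$(\sigma,\theta,y)\in\{0,\dots,M-1\}^3$, updated as follows.
\begin{itemize}
\item The source $\sigma$ does not change.
\item $\theta$ is increased by $\sigma$ modulo $M$. The carry of this addition is
  the input bit of the cell.
\item Counter $(\alpha,j)$ is increased modulo $D$ by the right-hand side of
  \eqref{eq:rate}, evaluated with the input bit in place of $\phi$ and the current
  output bits in place of $r$. The carry is the new output bit $(\alpha,j)$.
\end{itemize}
The input bit at $g$ has frequency $\phi(g)=\sigma(g)/M$. The averages of the
output bits over $T$ steps satisfy \eqref{eq:rate} up to $O(1/T)$. Every pointwise
limit of these averages is thus a bounded solution. So the output bits have the
frequencies $r_{\alpha,j}(g)$, whatever the initial $\theta$ and $y$. By
\eqref{eq:moments} and the Vandermonde determinant, two configurations whose source
layers differ in at least one and at most $m$ cells give different sequences of
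output bits at the cell $1$.

By the pumping lemma, $\G$ has an element $\tau$ of infinite order. Split
$U=\{\tau^{2^l}:1\le l\le4k\}$ into two sets $U_1,U_2$ of size $2k$. Let $V$ be the
reversible CA that keeps $\theta$ and $y$ and replaces $\sigma(g)$ by
\[\sigma(g)+\sum_{u\in U_1}\theta(gu^{-1})+\sum_{u\in U_2}y(gu^{-1})\pmod M.\]
Let two configurations differ on a set $Z$ with $1\le|Z|\le k$. After applying $V$,
their source layers differ in at most $m$ cells. They differ in at least one. This
is clear if the layers $\theta$ and $y$ agree. Otherwise one of these layers, say
$\theta$, differs at some $z\in Z$. Of the $2k$ cells of $zU_1$, at most $k-1$ lie
in $Z$, and at most $k-1$ lie in some $z'U$ with $z'\in Z\setminus\{z\}$. At any
remaining cell, exactly one term of the sum differs. Since $V$ does not change the
output bits, $V^{-1}\circ F_0\circ V$ is the required CA.
\end{proof}

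\begin{prop}
For all $d,k\ge1$, some Abelian CA on $\Z^d$ is $k'$-expansive for all $k'\le k$,
with the window $\{0\}$.
\end{prop}
\begin{proof}
States are vectors of bits, added modulo $2$. For $\epsilon\in\{\pm1\}^d$ and
$1\le a\le dk^2$, put $\lambda(v)=\sum_i\epsilon_ia^{i-1}v_i$. Given $\epsilon$ and
a set of at most $k$ cells, some $a$ makes $\lambda$ injective on this set, because
each pair of cells excludes at most $d-1$ values.

The CA $F_0$ has a source bit $\sigma$, which is reset to $0$ at each step. For
each $(\epsilon,a)$ it computes at time $t$ the signals
\[y^0_t(v)=\sigma_t(v),\qquad
y^i_t(v)=y^{i-1}_t(v)+y^i_{t-a^{i-1}}(v+\epsilon_ie_i)\quad(1\le i\le d),\]
where $e_1,\dots,e_d$ is the standard basis. For this purpose each cell stores the
last $a^{i-1}$ values of each $y^i$, $i\ge1$. Let $N$ be the total number of these
memory bits in a cell. The sequence $y^d_t(0)$ is part of the trace on $\{0\}$. An
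initial source bit at $v$ contributes to it once, at time $\lambda(v)$, if $v$ lies
in the orthant $\{\epsilon_iv_i\ge0\text{ for all }i\}$, and never otherwise. An
initial memory bit contributes to it at most once.

Choose disjoint sets $U_1,\dots,U_N$, each consisting of $2k(N+3)$ powers of $2$.
Let $V$ add memory bit number $b$ of each cell $v$ to the source bits of the cells
$v+ue_1$, $u\in U_b$. We show that $V^{-1}\circ F_0\circ V$ is suitable. Let $h$
have support $Z$ with $1\le|Z|\le k$, and run $F_0$ from $V(h)$.

If all memory bits of $h$ vanish, choose an orthant meeting $Z$, and $a$ with
$\lambda$ injective on $Z$. Then $y^d_t(0)=1$ for some $t$.

Otherwise let bit $b$ be non-zero at $z\in Z$. Some orthant contains at least
$k(N+3)$ of the cells $z+ue_1$, $u\in U_b$. Choose $a$ as before. The copies of our
bit at these cells contribute at distinct times $\lambda(z)+\epsilon_1u$. Copies of
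other bits of $z$ contribute at none of these times. Copies made from any other
cell of $Z$ contribute at no more than one of them. The bits of $h$ itself account
for at most $k(N+1)$ times. So at some time our bit is the only contribution, and
$y^d_t(0)=1$.
\end{proof}

\section{Open Problems}

For linear CA, Theorem~\ref{thm:main} leaves only the one-ended non-amenable
groups, and Theorem~\ref{thm:exist} shows that pre-expansivity does occur among
them. All our impossibility proofs rely on linearity. The following questions
remain.
\begin{itemize}
\item Does $\Z^2$ carry a non-linear pre-expansive CA, as asked in \cite{GNT}? Does
  a non-Abelian free group?
\item Can the group of Theorem~\ref{thm:exist} be finitely presented? Can it be a
  surface group, or a product of two free groups?
\item Does Theorem~\ref{thm:main}(2) hold for all amenable groups that are not
  virtually $\Z$?
\item Does Theorem~\ref{thm:kexp} hold without a rational cross-section?
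\end{itemize}

\end{document}
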